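# An Elementary Proof of the Exponential Convergence of Body-Order Approximations in Tight Binding Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas, Chen and Ortner proved that the electron density and site energy of a tight binding model, and their derivatives, admit exponentially convergent body-ordered approximations. The exponents scale like the sum of the spectral gap and the Fermi-temperature. We give a short, self-contained proof with the same scaling of all exponents and pre-factors. It uses no logarithmic potential theory, no Schwarz–Christoffel mapping and no Combes–Thomas estimate, and it treats metals and insulators together.

*2020 Mathematics Subject Classification:* 41A10; 65E05; 81V70.

## 1. Introduction

Interatomic potentials replace an electronic structure calculation by a sum of site energies. In models such as moment tensor potentials [12] and the atomic cluster expansion [5], each site energy is in turn a sum of terms that involve a bounded number of atoms. This number is the *body-order*, and one would like to know how quickly the error decreases as it grows.

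For tight binding models, the answer is the main theorem of Thomas, Chen and Ortner [14, Theorem 2.3]; see also [13]. A local observable is a diagonal entry of a function of the Hamiltonian, and interpolating that function by a polynomial gives an approximation of finite body-order. With suitable nodes in the spectral bands, the observable and its derivatives converge exponentially, and the error in the derivatives is exponentially localised.

The proof in [14] represents the error by Hermite's integral formula and estimates the node polynomials by logarithmic potential theory. It obtains the rate from an asymptotic analysis of a Schwarz–Christoffel integral, partly taken from [6]. Locality comes from the Combes–Thomas estimate, as in [3, 10].

The purpose of this note is to replace that argument by three elementary steps.

1. Inserting one Chebyshev polynomial into the partial fraction expansion of $\tanh$ gives explicit approximations with the required rate, for every gap and temperature.
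2. Nodes that maximise the Vandermonde determinant have Lagrange polynomials bounded by one. Interpolation is therefore almost as accurate as these approximations, and we need not know where the nodes lie.
3. The interpolation error is a series of exponentially small polynomials. A polynomial of degree $n$ hardly sees atoms at distance much greater than $n$, so summing the series gives convergence and locality of the derivatives at once.

Each step has precedents. Integrating a Chebyshev bound over the shifts of a resolvent is a standard device for the sign function and for Stieltjes functions [7, 9]. The closest work to the first step is that of Benzi and Rinelli [2], who bound spectral projectors through an integral representation of the sign function; see also [1]. The nodes in the second step are Fekete's [8], and the bound on their Lagrange polynomials is classical. They also appear in [14], where their limiting distribution is used instead. The series in the third step comes from Bernstein's proof of his converse approximation theorem [15, Chapter 8]. Deducing spatial decay from polynomial approximation goes back to Demko, Moss and Smith [4], and Schweitzer [11] applied it to Fréchet derivatives of functions of sparse matrices. Our contribution is a combination of these ideas that proves the whole theorem, for Hamiltonians of infinite range.

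## 2. Results

### 2.1. Preliminaries

#### 2.1.1. Tight binding model

We work in the setting of [14]. Each atom $\ell$ in a finite or countable set $\Lambda$ has a state $\boldsymbol u_\ell=(\boldsymbol r_\ell,v_\ell,Z_\ell)$, consisting of a position in $\mathbb R^d$, an effective potential and a species. We write $\boldsymbol r_{\ell k}=\boldsymbol r_k-\boldsymbol r_\ell$, $r_{\ell k}=|\boldsymbol r_{\ell k}|$ and $\boldsymbol u_{\ell k}=(\boldsymbol r_{\ell k},v_\ell,v_k,Z_\ell,Z_k)$.

**(TB)** *The Hamiltonian $\mathcal H=\mathcal H(\boldsymbol u)$ is symmetric, with real $N_{\rm b}\times N_{\rm b}$ blocks*
$$
\mathcal H_{\ell k}=h(\boldsymbol u_{\ell k})+\sum_{j\notin\{\ell,k\}}t(\boldsymbol u_{\ell j},\boldsymbol u_{kj})+\delta_{\ell k}v_\ell\,\mathrm{Id}.
$$
*The functions $h,t$ do not depend on $v$ and are continuously differentiable in the positions. For some $h_0,\gamma_0>0$,*
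$$
(|h|+|\nabla h|)(\boldsymbol u_{\ell k})\le h_0e^{-\gamma_0r_{\ell k}},\qquad
(|t|+|\nabla t|)(\boldsymbol u_{\ell j},\boldsymbol u_{kj})\le h_0e^{-\gamma_0(r_{\ell j}+r_{kj})}.
$$

Blocks are measured in the operator norm. As in [14, §4.1.2], the atoms are separated: $r_{\ell k}\ge r_{\min}>0$ for $\ell\ne k$. The rotational symmetry assumed in [14] is not needed.

#### 2.1.2. Local observables

For $O$ analytic near the spectrum $\sigma(\mathcal H)$, set
$$
O_\ell(\boldsymbol u):=\operatorname{tr}\,[O(\mathcal H)]_{\ell\ell}=\int O\,\mathrm dD_\ell .
$$
Here $D_\ell$ is the local density of states. By the spectral theorem, it is a positive measure on $\sigma(\mathcal H)$ of mass $N_{\rm b}$. The derivative $\partial/\partial\boldsymbol u_m$ is taken with respect to $(\boldsymbol r_m,v_m)$.

Given a chemical potential $\mu$ and an inverse Fermi-temperature $\beta<\infty$, the electron density and the site energy correspond to
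$$
F^\beta(x)=\frac1{1+e^{\beta(x-\mu)}},\qquad G^\beta(x)=\frac2\beta\log\big(1-F^\beta(x)\big).
$$
For $\beta=\infty$ one assumes $\mu\notin\sigma(\mathcal H)$ and uses $F^\infty=\chi_{(-\infty,\mu)}$ and $G^\infty(x)=2(x-\mu)F^\infty(x)$.

#### 2.1.3. Metals and insulators

Let $I_\pm$ be compact intervals, of positive length as in [14, §4.1.6], such that
$$
\sigma(\mathcal H)\subset E:=I_-\cup I_+,\qquad \max I_-\le\mu\le\min I_+ .
$$
The gap is $\mathsf g:=\min I_+-\max I_-\ge0$. We assume throughout that $\beta<\infty$ or $\mathsf g>0$. If $\beta=\infty$ and $\mu$ is an endpoint of $I_-$ or $I_+$, we shorten that interval slightly so that $\mu\notin E$. This is possible because $\mu\notin\sigma(\mathcal H)$.

Fix $L,w>0$ such that $E\subset[\mu-L,\mu+L]$ and both intervals have length at least $w$. Define
$$
a:=\operatorname{dist}(\mu,E),\qquad \delta:=\sqrt{a^2+\pi^2\beta^{-2}}>0,\qquad \alpha:=\min\{1,\operatorname{arsinh}(\delta/L)\}.
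$$
If the gap is centred at $\mu$, then $a=\mathsf g/2$, and hence
$$
\alpha\sim\mathsf g+\beta^{-1}\qquad\text{as }\mathsf g+\beta^{-1}\to0. \tag{2.1}
$$
The symbol $\sim$ means that the ratio is bounded above and below by positive constants. Constants denoted by $C$ and $c$ are positive and depend only on $d,N_{\rm b},h_0,\gamma_0,r_{\min},L,w$. In particular, they do not depend on $\beta$ or $\mathsf g$.

### 2.2. Linear body-ordered approximation

For a set $X$ of $N+1$ points, let $I_XO$ be the polynomial of degree at most $N$ that agrees with $O$ on $X$. We write $I_XO_\ell$ for the corresponding local observable.

**Proposition 2.1.** *If $q$ is a polynomial of degree at most $N$, where $N\ge1$, then $q_\ell$ has body-order at most $2N$. That is, there are potentials $V_{nN}$ such that*
$$
q_\ell(\boldsymbol u)=\sum_{n=0}^{2N-1}\ \sum_{\substack{k_1<\dots<k_n\\ k_1,\dots,k_n\ne\ell}}V_{nN}(\boldsymbol u_\ell;\boldsymbol u_{\ell k_1},\dots,\boldsymbol u_{\ell k_n}).
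$$

Let $X_N=\{x_0,\dots,x_N\}\subset E$ be any maximiser of $\prod_{i<j}|x_i-x_j|$. One exists by compactness, and its points are distinct because $E$ is infinite.

**Theorem 2.2.** *Let $O^\beta=F^\beta$ or $G^\beta$. For all $N\ge1$ and $\ell,m\in\Lambda$,*
$$
\big|O^\beta_\ell(\boldsymbol u)-I_{X_N}O^\beta_\ell(\boldsymbol u)\big|\le C\alpha^{-1}e^{-\alpha N/2}, \tag{2.2}
$$
$$
\bigg|\frac{\partial O^\beta_\ell}{\partial\boldsymbol u_m}(\boldsymbol u)-\frac{\partial I_{X_N}O^\beta_\ell}{\partial\boldsymbol u_m}(\boldsymbol u)\bigg|\le C\alpha^{-3}e^{-\alpha N/4}\,e^{-c\alpha r_{\ell m}}. \tag{2.3}
$$

This is [14, Theorem 2.3], with $\boldsymbol u$ as the reference configuration. The right-hand sides there are $C_1e^{-\gamma_NN}$ and $C_2e^{-\gamma_NN/2}e^{-\eta r_{\ell m}}$, so we may take
$$
\gamma_N=\gamma=\alpha/2,\qquad \eta=c\alpha,\qquad C_1=C\alpha^{-1},\qquad C_2=C\alpha^{-3}.
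$$
By (2.1), these have the asymptotic behaviour asserted in [14] for a gap centred at $\mu$:
$$
\gamma,\eta\sim\mathsf g+\beta^{-1},\qquad C_1\sim(\mathsf g+\beta^{-1})^{-1},\qquad C_2\sim(\mathsf g+\beta^{-1})^{-3}.
$$

**Remark 1.** Our $N$ is the polynomial degree, as in the proof in [14]. To let $N\ge2$ bound the body-order instead, use $X_{\lfloor N/2\rfloor}$. This halves $\gamma$ and changes $C_1,C_2$ by bounded factors.

## 3. Conclusions and Discussion

### 3.1. Rates of convergence

The nodes $X_N$ depend only on $E$, so the same nodes serve both observables at every temperature.

The elementary argument also loses nothing in the asymptotic rate. Suppose that some sequence of polynomials of degree $n$ approximates $O^\beta$ on $E$ with error $O(e^{-\alpha'n})$. Using it in place of Lemma 4.2 gives the bounds $C_1e^{-\gamma N}$ and $C_2e^{-\gamma N/2}e^{-\eta r_{\ell m}}$ for every $\gamma<\alpha'$, with constants that depend on the sequence and on $\gamma$. Thus the nodes $X_N$ attain every rate that the Green's function of $E$ provides in [14].

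### 3.2. Scope

We assume only that $\sigma(\mathcal H)\subset E$, so the spectrum may reach the outer endpoints of $E$. This case is delicate for a contour argument. For $E=[-1,1]$, the curve on which the Green's function equals $\gamma$ passes within $\cosh\gamma-1\sim\gamma^2$ of $\pm1$. A Combes–Thomas estimate on that curve gives a locality exponent of order $\gamma^2$ only. Our exponent is linear because we estimate the polynomials one degree at a time.

The further results of [14], on point defects, nonlinear schemes and self-consistency, are not reproved here.

## 4. Proofs

Absorbing $\mu$ into $v$, we assume that $\mu=0$. Then $E\subset\{x: a\le|x|\le L\}$ and $a<L$. We write $\|f\|_E:=\sup_E|f|$.

### 4.1. Preliminaries

#### 4.1.1. Decay of the Hamiltonian

Let $\kappa:=\gamma_0/4$. Fix $m$, let $\partial$ be the derivative with respect to one component of $(\boldsymbol r_m,v_m)$, and put $B:=\partial\mathcal H$. Since the atoms are separated, $\sum_je^{-\kappa r_{kj}}\le C$ for every $k$. The triangle inequality then gives
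$$
\sum_je^{-\gamma_0(r_{kj}+r_{k'j})}\le Ce^{-2\kappa r_{kk'}}.
$$
Together with (TB) and $|\mathcal H_{kk}|\le L$, this yields
$$
|\mathcal H_{kk'}|\le Ce^{-2\kappa r_{kk'}},\qquad |B_{kk'}|\le Ce^{-2\kappa(r_{km}+r_{k'm})}.
$$
For the second bound, if $m\notin\{k,k'\}$, then only the term $t(\boldsymbol u_{km},\boldsymbol u_{k'm})$ depends on atom $m$. Otherwise $r_{km}+r_{k'm}=r_{kk'}$, and we use the preceding sum.

We may therefore choose $K\ge L$, with $K\le C$, such that
$$
\|\mathcal H\|_\kappa:=\sup_k\sum_{k'}e^{\kappa r_{kk'}}|\mathcal H_{kk'}|\le K,\qquad
\|B\|_{\ell^2\to\ell^2}\le\sum_{k,k'}e^{\kappa r_{km}}|B_{kk'}|\le K. \tag{4.1}
$$
The norm $\|\cdot\|_\kappa$ is submultiplicative, again by the triangle inequality.

The bound on $B_{kk'}$ is locally uniform in $\boldsymbol u_m$, so dominated convergence shows that $\mathcal H$ is differentiable in operator norm. Write $R_z:=(z-\mathcal H)^{-1}$, so that $\partial R_z=R_zBR_z$. If $f$ is analytic on and inside a positively oriented contour $\mathscr C$ enclosing $E$, then differentiating Cauchy's formula gives
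$$
\partial f_\ell=\frac1{2\pi i}\oint_{\mathscr C}f(z)\operatorname{tr}\,[R_zBR_z]_{\ell\ell}\,\mathrm dz. \tag{4.2}
$$

#### 4.1.2. Growth of polynomials

**Lemma 4.1** (Bernstein). *If $q$ is a polynomial of degree at most $n$, then*
$$
|q(z)|\le\exp\!\Big(2n\sqrt{\operatorname{dist}(z,E)/w}\Big)\,\|q\|_E\qquad\text{for all }z\in\mathbb C.
$$

*Proof.* First consider the interval $[-1,1]$. Write $z=\frac12(\zeta+\zeta^{-1})$ with $|\zeta|=e^y\ge1$. Since $\zeta^{-n}q(z)$ is a polynomial in $\zeta^{-1}$, the maximum principle gives $|q(z)|\le e^{ny}\|q\|_{[-1,1]}$. Moreover,
$$
2+y^2\le2\cosh y=|z-1|+|z+1|\le2+2\operatorname{dist}(z,[-1,1]).
$$
Now rescale $[-1,1]$ to whichever of $I_\pm$ is nearer to $z$. ∎

### 4.2. Linear body-order approximation

*Proof of Proposition 2.1.* For $1\le p\le N$, expand
$$
[\mathcal H^p]_{\ell\ell}=\sum_{\ell_1,\dots,\ell_{p-1}}\mathcal H_{\ell\ell_1}\cdots\mathcal H_{\ell_{p-1}\ell}
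$$
and insert (TB) into each factor. The resulting series converges absolutely by the bounds of §4.1.1. Each term involves $\ell$, at most $p-1$ intermediate sites and at most $p$ third centres, hence at most $2N$ atoms. Define $V_{nN}$ by collecting the terms of $q_\ell$ whose set of atoms is exactly $\{\ell,k_1,\dots,k_n\}$. ∎

#### 4.2.1. Explicit polynomial approximations

**Lemma 4.2.** *For $O^\beta=F^\beta$ or $G^\beta$ and each $n\ge1$, there is a polynomial $P_n$ of degree at most $n$ such that $\|O^\beta-P_n\|_E\le Ce^{-\alpha n}$.*

*Proof.* Let $s:=1-2F^\beta$, which is $\tanh(\beta x/2)$ if $\beta<\infty$ and $\operatorname{sign}x$ if $\beta=\infty$. For $a\le|x|\le L$,
$$
s(x)=\int\frac{x}{x^2+\tau^2}\,\mathrm d\nu(\tau),
$$
where $\nu$ is a positive measure on $[\pi/\beta,\infty)$. For $\beta<\infty$, this is the partial fraction expansion of $\tanh$, and $\nu$ has mass $4/\beta$ at each of $\pi/\beta,3\pi/\beta,5\pi/\beta,\dots$. For $\beta=\infty$, it holds with $\mathrm d\nu=\frac2\pi\mathrm d\tau$.

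Let $p:=\lfloor n/2\rfloor$, let $T_p$ be the Chebyshev polynomial of degree $p$, and set
$$
\omega(y):=T_p\Big(\frac{L^2+a^2-2y}{L^2-a^2}\Big).
$$
Then $|\omega(x^2)|\le1$ for $a\le|x|\le L$. At $y=-\tau^2$ with $\tau\ge\pi/\beta$, the argument of $T_p$ is
$$
1+\frac{2(a^2+\tau^2)}{L^2-a^2}\ge1+\frac{2\delta^2}{L^2}\ge\cosh2\alpha .
$$
Hence $\omega(-\tau^2)\ge\cosh2p\alpha$. Define
$$
Q(x):=\int\Big(1-\frac{\omega(x^2)}{\omega(-\tau^2)}\Big)\frac{x}{x^2+\tau^2}\,\mathrm d\nu(\tau).
$$
The bracket vanishes at $x^2=-\tau^2$, so the integrand is an odd polynomial in $x$ of degree less than $2p$ (zero if $p=0$). It is integrable for each real $x$, so $Q$ is also such a polynomial. Since $\nu$ is positive,
$$
|s(x)-Q(x)|\le\frac{|s(x)|}{\cosh2p\alpha}\le Ce^{-\alpha n}\qquad\text{for }a\le|x|\le L. \tag{4.3}
$$

For $F^\beta$, take $P_n:=\frac12(1-Q)$.

For $G^\beta$, note that $G^\beta(x)-x$ equals $-\frac2\beta\log\big(2\cosh\frac{\beta x}2\big)$ if $\beta<\infty$, and $-|x|$ if $\beta=\infty$. In both cases it is even, with derivative $-s$. Take
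$$
P_n(x):=x+G^\beta(a)-a-\int_a^xQ ,
$$
which has degree at most $\max\{1,2p\}\le n$. The error $G^\beta-P_n$ is even, vanishes at $a$, and has derivative $Q-s$ on $[a,L]$. By (4.3), it is at most $CLe^{-\alpha n}$ on $E$. ∎

#### 4.2.2. Derivatives of polynomial observables

Set $\varepsilon:=w\alpha^2/128$. By Lemma 4.1, every polynomial $q$ of degree at most $n$ satisfies
$$
|q(z)|\le e^{\alpha n/4}\|q\|_E\qquad\text{on }U:=\{z:\operatorname{dist}(z,E)<2\varepsilon\}. \tag{4.4}
$$
Let $\Gamma\subset U$ be the boundary of $E+[-\varepsilon,\varepsilon]+i[-\varepsilon,\varepsilon]$. It consists of one or two rectangles.

**Lemma 4.3.** *If $q$ is a polynomial of degree at most $n$, then*
$$
|\partial q_\ell|\le C\alpha^{-2}e^{\alpha n/2}e^{-c\alpha r_{\ell m}}\|q\|_E .
$$

*Proof.* We apply (4.2) on two contours.

*The contour $\Gamma$.* By the Cauchy–Schwarz inequality, the spectral theorem and (4.1),
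$$
\big|\operatorname{tr}\,[R_zBR_z]_{\ell\ell}\big|\le K\int\frac{\mathrm dD_\ell(x)}{|z-x|^2}.
$$
For $x\in E$ we have $\oint_\Gamma|z-x|^{-2}|\mathrm dz|\le(2\pi+8)/\varepsilon$. Indeed, each of the lines $\operatorname{Im}z=\pm\varepsilon$ contributes at most $\pi/\varepsilon$, and each of the at most four vertical sides contributes at most $2/\varepsilon$. Using (4.4), we obtain
$$
|\partial q_\ell|\le C\alpha^{-2}e^{\alpha n/4}\|q\|_E. \tag{4.5}
$$

*The circle $|z|=2K$.* Here the geometric series $R_z=\sum_{p\ge0}z^{-p-1}\mathcal H^p$ gives $\|R_z\|_\kappa\le1/K$. Since $r_{\ell k}\ge r_{\ell m}-r_{km}$, it follows from (4.1) that
$$
\big|[R_zBR_z]_{\ell\ell}\big|\le K^{-2}\sum_{k,k'}e^{-\kappa r_{\ell k}}|B_{kk'}|\le K^{-1}e^{-\kappa r_{\ell m}}.
$$
By Lemma 4.1, $|q(z)|\le e^{An}\|q\|_E$ on this circle, where $A:=2\sqrt{3K/w}\ge1$. Therefore
$$
|\partial q_\ell|\le Ce^{An-\kappa r_{\ell m}}\|q\|_E. \tag{4.6}
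$$

Let $\theta:=\alpha/(4A)\in(0,1)$. Multiplying (4.5) to the power $1-\theta$ by (4.6) to the power $\theta$ proves the claim, with $c=\kappa/(4A)$. ∎

#### 4.2.3. Error estimates

*Proof of Theorem 2.2.* Consider the Lagrange polynomial $\prod_{i\ne j}(x-x_i)/(x_j-x_i)$. Its modulus is the factor by which $\prod_{i<i'}|x_i-x_{i'}|$ changes when $x_j$ is moved to $x$. By maximality, it is at most one for $x\in E$. Hence
$$
\|I_{X_N}f\|_E\le(N+1)\|f\|_E .
$$
With $P_n$ from Lemma 4.2, define
$$
q^{(N)}:=P_N-I_{X_N}O^\beta=I_{X_N}(P_N-O^\beta),\qquad q^{(n)}:=P_n-P_{n-1}\quad(n>N).
$$
Each $q^{(n)}$ has degree at most $n$, and
$$
\|q^{(N)}\|_E\le CNe^{-\alpha N},\qquad \|q^{(n)}\|_E\le Ce^{-\alpha n}\quad(n>N). \tag{4.7}
$$
The series telescopes:
$$
O^\beta-I_{X_N}O^\beta=\sum_{n\ge N}q^{(n)}\qquad\text{on }E. \tag{4.8}
$$
Integrating (4.8) against $D_\ell$ and using (4.7), we find
$$
\big|O^\beta_\ell-I_{X_N}O^\beta_\ell\big|\le C(N+\alpha^{-1})e^{-\alpha N}\le C\alpha^{-1}e^{-\alpha N/2},
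$$
which is (2.2).

By (4.4) and (4.7), the series in (4.8) converges uniformly on $U$ to an analytic function. Since $O^\beta$ is analytic near $E$, the identity theorem extends (4.8) to a complex neighbourhood of $E$. This neighbourhood still contains the spectrum after a small change of $\boldsymbol u_m$. We may therefore apply (4.2) on $\Gamma$ to the sum of the series and integrate term by term. Lemma 4.3 and (4.7) give
$$
\begin{aligned}
\big|\partial O^\beta_\ell-\partial I_{X_N}O^\beta_\ell\big|
&\le\sum_{n\ge N}\big|\partial q^{(n)}_\ell\big|
\le C\alpha^{-2}e^{-c\alpha r_{\ell m}}\Big(Ne^{-\alpha N/2}+\sum_{n>N}e^{-\alpha n/2}\Big)\\
&\le C\alpha^{-3}e^{-\alpha N/4}e^{-c\alpha r_{\ell m}} .
\end{aligned}
$$
This holds for each of the $d+1$ components of $(\boldsymbol r_m,v_m)$, which proves (2.3). ∎
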